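\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage{cite}
\title{Short proofs of norm estimates for two-weighted summation operators on a tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\A}{\mathcal{A}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\Sn}{\mathfrak{S}}
\newcommand{\card}{\operatorname{card}}
\newtheorem{Trm}{Theorem}
\newtheorem{Lem}{Lemma}

\begin{document}
\maketitle

\section{Introduction}

In this paper we give short direct proofs of the two main theorems of Vasil'eva \cite{vas13} on norms of weighted summation operators (discrete Hardy-type operators) on a tree.

For a tree without branching, the problem is to find the order of the best constant $C$ in
$$
\Bigl(\sum_{j\ge 0} w_j^q\Bigl|\sum_{i=0}^j u_if_i\Bigr|^q\Bigr)^{1/q}
\le C\Bigl(\sum_{j\ge 0}|f_j|^p\Bigr)^{1/p}.
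$$
Its solution is due to Andersen and Heinig \cite{and_hein}, Bennett \cite{bennett}, and Braverman and Stepanov \cite{br_st}. On metric trees, Evans, Harris and Pick \cite{ehp} expressed the order of the norm as a supremum over a family of subtrees. Naimark and Solomyak \cite{naim_sol} reduced the case of regular trees and radial weights to the half-axis when $p=q=2$. Arcozzi, Rochberg and Sawyer \cite{ars02} characterized boundedness on a combinatorial tree for $1<p\le q<\infty$ by a testing condition, and for $p<q$ also by a condition of Muckenhoupt type. For $p=q$, shorter proofs of their theorem use maximal functions, monotonicity or Bellman functions (see \cite{ars07, aclm}).

Let $(\A,\xi_0)$ be a rooted tree whose vertex set $\V(\A)$ is at most countable. We denote by $[\xi_0,\xi]$ the set of vertices of the simple path from $\xi_0$ to $\xi$, and write $\xi'\le\xi$ if $\xi'\in[\xi_0,\xi]$. The subtree formed by the vertices $\eta\ge\xi$ is denoted by $\A_\xi$, and $\V_j(\xi)$ is the set of its vertices at distance $j$ from $\xi$. All $l_p$-norms are taken with respect to the counting measure, $\chi_E$ is the characteristic function of a set $E$, and $1/p+1/p'=1$. We agree that $0\cdot\infty=0$.

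For weights $u,w:\V(\A)\to[0,\infty)$ put
$$
Sf(\eta)=S_{u,w}f(\eta)=w(\eta)\sum_{\xi\le\eta}u(\xi)f(\xi),
\qquad W(\xi)=\|w\|_{l_q(\A_\xi)}.
$$
Let $\Sn^{p,q}_{\A,u,w}\in[0,\infty]$ be the norm of $S:l_p(\A)\to l_q(\A)$. Since $|Sf|\le S|f|$, it is enough to consider nonnegative $f$.

We shall prove the following statements.

\begin{Trm}\label{t1}
Let $1<p<q<\infty$, and let $u$, $w$ be positive. Assume that for some $l_0\in\mathbb N$ and $\lambda\in(0,1)$
\begin{equation}\label{decay}
W(\eta)\le\lambda W(\xi),\qquad \xi\in\V(\A),\quad \eta\in\V_{l_0}(\xi).
\end{equation}
Put $M=\sup_{\xi\in\V(\A)}u(\xi)W(\xi)$. Then
$$
M\le \Sn^{p,q}_{\A,u,w}\le\frac{q}{q-p}\cdot\frac{l_0}{1-\lambda}\,M.
$$
\end{Trm}

This contains Theorem 1 of \cite{vas13}. There it is also assumed that $\card\V_1(\xi)\le K$ and $u(\xi')\le Ku(\xi)$ for $\xi'\in\V_1(\xi)$, and the constants are not explicit.

Now let $N\in\mathbb N\cup\{\infty\}$, and let $\V(\A)$ be the union of the levels $L_j=\V_j(\xi_0)$, $0\le j<N+1$. Assume that for some $C_*\ge1$ and some function $\psi$ with $\psi(0)=0$
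\begin{equation}\label{reg}
C_*^{-1}2^{\psi(j)-\psi(i)}\le\card\V_{j-i}(\xi)\le C_*2^{\psi(j)-\psi(i)},
\quad \xi\in L_i,\quad 0\le i\le j<N+1.
\end{equation}
Let the weights take constant values $u_j>0$, $w_j>0$ on $L_j$. Put
$$
\hat u_j=2^{-\psi(j)/p}u_j,\qquad \hat w_j=2^{\psi(j)/q}w_j,\qquad
(\hat S\varphi)_j=\hat w_j\sum_{i=0}^j\hat u_i\varphi_i,
$$
and denote by $\Sn^{p,q}_{\hat u,\hat w}$ the norm of $\hat S:l_p\to l_q$ on sequences indexed by $0\le j<N+1$.

\begin{Trm}\label{t2}
Under these assumptions, for $1\le q\le p\le\infty$ we have
$$
C_*^{-1/p-1/q}\,\Sn^{p,q}_{\hat u,\hat w}\le\Sn^{p,q}_{\A,u,w}
\le C_*^{1/q}\,\Sn^{p,q}_{\hat u,\hat w}.
$$
In particular, the two norms coincide when $C_*=1$.
\end{Trm}

This is Theorem 2 of \cite{vas13} with explicit constants.

In \cite{vas13}, the first theorem is derived from the Evans--Harris--Pick criterion by an induction on the height of a subtree, followed by a merging of levels. It can also be deduced from the Muckenhoupt-type criterion for arbitrary weights, which needs no constant $K$ either. That criterion is obtained in \cite{ars02} along with the testing theorem, and in \cite{vas15} from the main lemma of \cite{vas13}.

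Our proof uses no criterion of boundedness, and it involves no duality, maximal functions, interpolation theorems or induction. We observe that the value of $S\chi_E$ at a vertex is controlled by the last point of $E$ on the path to this vertex. This gives $\|S\chi_E\|^q_{l_q(\A)}\le\mathrm{const}\cdot\card E$, and it remains to integrate over the level sets of $f$. The passage from characteristic functions to arbitrary ones is a classical device from the theory of Lorentz spaces (see \cite[Ch.~V, \S3]{st_w}); we have not seen it applied to this problem. The whole proof of Theorem \ref{t1} consists of Lemma \ref{lem} and the summation of a geometric series. As a by-product, we recover the criterion for arbitrary weights (Theorem \ref{t3}).

The second theorem is proved in \cite{vas13} by splitting vertices until the tree falls into disjoint paths, and then symmetrizing. We apply H\"older's and Minkowski's inequalities on each level instead. A similar level-by-level computation is one of the steps in the proof of a mixed-norm estimate for $p<q$ in \cite[Theorem 2]{vas15}.

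\section{An estimate by means of characteristic functions}

\begin{Lem}\label{lem}
Let $1\le p<q<\infty$, and let $u$, $w$ be nonnegative weights on a tree $\A$. Put
$$
U(\xi)=\sum_{\xi'\le\xi}u(\xi'),\qquad D=\sup_{\xi\in\V(\A)}U(\xi)W(\xi).
$$
Then $\Sn^{p,q}_{\A,u,w}\le\frac{q}{q-p}D$.
\end{Lem}

\begin{proof}
Let $E\subset\V(\A)$ and $\eta\in\V(\A)$. If the path $[\xi_0,\eta]$ misses $E$, then $S\chi_E(\eta)=0$. Otherwise $S\chi_E(\eta)\le w(\eta)U(\xi)$, where $\xi$ is the last vertex of this path that belongs to $E$. Hence
\begin{equation}\label{sets}
\|S\chi_E\|_{l_q(\A)}^q\le\sum_{\eta\in\V(\A)}w^q(\eta)\sum_{\xi\in E,\ \xi\le\eta}U^q(\xi)
=\sum_{\xi\in E}U^q(\xi)W^q(\xi)\le D^q\card E.
\end{equation}

Let $f\ge0$, $\|f\|_{l_p(\A)}=1$, and $E_t=\{\xi:\,f(\xi)>t\}$. Then $\card E_t\le t^{-p}$, and $f=\int_0^1\chi_{E_t}\,dt$ because $f\le1$. By Minkowski's integral inequality and (\ref{sets}),
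$$
\|Sf\|_{l_q(\A)}\le\int_0^1\|S\chi_{E_t}\|_{l_q(\A)}\,dt
\le D\int_0^1t^{-p/q}\,dt=\frac{q}{q-p}\,D. \qedhere
$$
\end{proof}

\section{Bounds for the norm of the summation operator: case $p<q$}

\begin{proof}[\bf Proof of Theorem \ref{t1}]
The lower bound follows from $\|S\chi_{\{\xi\}}\|_{l_q(\A)}=u(\xi)W(\xi)$.

Let $\xi'\le\xi$ be at distance $k$ from $\xi$. Since $W$ does not increase along paths going away from the root, (\ref{decay}) gives
$$
u(\xi')W(\xi)\le\lambda^{\lfloor k/l_0\rfloor}u(\xi')W(\xi')\le\lambda^{\lfloor k/l_0\rfloor}M.
$$
For fixed $\xi$ there is at most one such $\xi'$ for each $k$. Therefore
$$
U(\xi)W(\xi)\le M\sum_{k=0}^\infty\lambda^{\lfloor k/l_0\rfloor}=\frac{l_0}{1-\lambda}\,M,
$$
and Lemma \ref{lem} yields the upper bound.
\end{proof}

The rest of this section is not needed for Theorems \ref{t1} and \ref{t2}. First we show that Lemma \ref{lem} also gives the criterion of \cite{ars02, vas15} for arbitrary weights. We use the standard blocking technique \cite{grosse}; as in \cite{vas13, vas15}, each block is replaced by one vertex with the help of H\"older's inequality.

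\begin{Trm}\label{t3}
Let $1<p<q<\infty$, let $u$, $w$ be positive weights on a tree $\A$, and let $B=\sup_{\xi\in\V(\A)}\|u\|_{l_{p'}([\xi_0,\xi])}W(\xi)$. Then
$$
B\le\Sn^{p,q}_{\A,u,w}\le\frac{4q}{q-p}\,B.
$$
\end{Trm}

\begin{proof}
For the lower bound, apply $S$ to $f=u^{p'-1}\chi_{[\xi_0,\xi]}$ and take the norm of $Sf$ over $\A_\xi$.

Define integers $k(\xi)$ by $2^{k(\xi)-1}<\|u\|_{l_{p'}([\xi_0,\xi])}\le2^{k(\xi)}$; they do not decrease along paths going away from the root. Let $r(\xi)$ be the first vertex of $[\xi_0,\xi]$ at which $k$ equals $k(\xi)$, and let $R$ be the range of $r$. The blocks $Q_\zeta=r^{-1}(\zeta)$, $\zeta\in R$, form a partition of $\V(\A)$. Given $f\ge0$ in $l_p(\A)$, put
$$
\tilde u(\zeta)=2^{k(\zeta)},\qquad g(\zeta)=\|f\|_{l_p(Q_\zeta)},\qquad\zeta\in R,
$$
and $\tilde u=g=0$ outside $R$. Then $\|g\|_{l_p(\A)}=\|f\|_{l_p(\A)}$.

A path $[\xi_0,\eta]$ splits into the segments $Q_\zeta\cap[\xi_0,\eta]$, where $\zeta\in R$, $\zeta\le\eta$. On such a segment the $l_{p'}$-norm of $u$ is at most $\tilde u(\zeta)$. Hence $S_{u,w}f\le S_{\tilde u,w}g$ by H\"older's inequality. Finally, $k$ takes distinct values at distinct vertices of $R\cap[\xi_0,\xi]$, so
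$$
\sum_{\zeta\le\xi}\tilde u(\zeta)\le2^{k(\xi)+1}\le4\|u\|_{l_{p'}([\xi_0,\xi])}.
$$
Thus Lemma \ref{lem} applies to the weights $\tilde u$, $w$ with $D\le4B$.
\end{proof}

The condition $p<q$ entered the proof of Theorem \ref{t1} only through the convergence of $\int_0^1t^{-p/q}\,dt$. It cannot be omitted.

\medskip
{\bf Example.} Let $1<p=q<\infty$, and let $\A$ be the full binary tree of height $N$. On the $j$th level put $u=2^{j/q}$, with $w^q=4^{-j}$ for $j<N$ and $w^q=2^{-N}$ for $j=N$. By symmetry, (\ref{decay}) holds with $l_0=1$ and $\lambda=2^{-1/q}$. On the $j$th level we have $W^q\le3\cdot2^{-j}$, so $M\le3^{1/q}$. For $f=1/u$ we get $\|f\|_{l_q(\A)}=(N+1)^{1/q}$, while the last level alone gives $\|Sf\|_{l_q(\A)}\ge N+1$. Hence $\Sn^{q,q}_{\A,u,w}\ge(N+1)^{1/q'}$, which is unbounded in $N$.

\section{Bounds for the norm of the summation operator: case $p\ge q$}

\begin{proof}[\bf Proof of Theorem \ref{t2}]
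We use the convention $1/\infty=0$. Taking $i=0$ in (\ref{reg}), we get
\begin{equation}\label{level}
C_*^{-1}2^{\psi(j)}\le\card L_j\le C_*2^{\psi(j)}.
\end{equation}

Let $f\ge0$ belong to $l_p(\A)$, and put $\varphi_i=\|f\|_{l_p(L_i)}$. Then $\|\varphi\|_{l_p}=\|f\|_{l_p(\A)}$. Fix $j$. For $\eta\in L_j$ and $i\le j$, let $\pi_i(\eta)$ be the vertex of $[\xi_0,\eta]$ lying in $L_i$, so that $Sf=w_j\sum_{i\le j}u_i\,f\circ\pi_i$ on $L_j$. By (\ref{reg}), each vertex of $L_i$ has at most $C_*2^{\psi(j)-\psi(i)}$ preimages under $\pi_i$. So Minkowski's inequality gives
$$
\|Sf\|_{l_p(L_j)}\le w_j\sum_{i=0}^ju_i\bigl(C_*2^{\psi(j)-\psi(i)}\bigr)^{1/p}\varphi_i.
$$
Since $q\le p$, H\"older's inequality and (\ref{level}) imply
$$
\|Sf\|_{l_q(L_j)}\le\bigl(C_*2^{\psi(j)}\bigr)^{1/q-1/p}\|Sf\|_{l_p(L_j)}
\le C_*^{1/q}(\hat S\varphi)_j.
$$
Taking the $l_q$-norm in $j$, we obtain the upper bound.

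Conversely, given $\varphi\ge0$ in $l_p$, put $f=2^{-\psi(j)/p}\varphi_j$ on $L_j$. Then $Sf=2^{-\psi(j)/q}(\hat S\varphi)_j$ on $L_j$. By (\ref{level}),
$$
\|f\|_{l_p(\A)}\le C_*^{1/p}\|\varphi\|_{l_p},\qquad
\|Sf\|_{l_q(\A)}\ge C_*^{-1/q}\|\hat S\varphi\|_{l_q},
$$
which gives the lower bound.
\end{proof}

\begin{thebibliography}{99}

\bibitem{and_hein} K.F. Andersen, H.P. Heinig, ``Weighted norm inequalities for certain integral operators'', {\it SIAM J. Math. Anal.}, {\bf 14} (1983), 834--844.

\bibitem{aclm} N. Arcozzi, N. Chalmoukis, M. Levi, P. Mozolyako, ``Two-weight dyadic Hardy inequalities'', {\it Rend. Lincei Mat. Appl.}, {\bf 34} (2023), 657--714.

\bibitem{ars02} N. Arcozzi, R. Rochberg, E. Sawyer, ``Carleson measures for analytic Besov spaces'', {\it Rev. Mat. Iberoamericana}, {\bf 18}:2 (2002), 443--510.

\bibitem{ars07} N. Arcozzi, R. Rochberg, E. Sawyer, ``The characterization of the Carleson measures for analytic Besov spaces: a simple proof'', arXiv:0706.1936.

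\bibitem{bennett} G. Bennett, ``Some elementary inequalities. III'', {\it Quart. J. Math. Oxford Ser. (2)}, {\bf 42}:166 (1991), 149--174.

\bibitem{br_st} M.Sh. Braverman, V.D. Stepanov, ``On the discrete Hardy inequality'', {\it Bull. London Math. Soc.}, {\bf 26}:3 (1994), 283--287.

\bibitem{ehp} W.D. Evans, D.J. Harris, L. Pick, ``Weighted Hardy and Poincar\'e inequalities on trees'', {\it J. London Math. Soc.}, {\bf 52} (1995), 121--136.

\bibitem{grosse} K.-G. Grosse-Erdmann, {\it The blocking technique, weighted mean operators and Hardy's inequality}. Lecture Notes in Mathematics, vol. 1679. Springer-Verlag, Berlin, 1998.

\bibitem{naim_sol} K. Naimark, M. Solomyak, ``Geometry of Sobolev spaces on regular trees and the Hardy inequality'', {\it Russian J. Math. Phys.}, {\bf 8}:3 (2001), 322--335.

\bibitem{st_w} E.M. Stein, G. Weiss, {\it Introduction to Fourier analysis on Euclidean spaces}. Princeton Univ. Press, Princeton, NJ, 1971.

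\bibitem{vas13} A.A. Vasil'eva, ``Estimates for norms of two-weighted summation operators on a tree under some conditions on weights'', arXiv:1311.0375.

\bibitem{vas15} A.A. Vasil'eva, ``Estimates for norms of two-weighted summation operators on trees for $1<p<q<\infty$'', arXiv:1509.06974.

\end{thebibliography}
\end{document}
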